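# A short proof of quantitative weak mixing for typical Salem substitution flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marshall-Maldonado and Solomyak proved that almost every suspension flow over a Salem substitution is quantitatively weakly mixing, at a rate slightly worse than a power of log log. We give a short, self-contained proof, which yields a true power of log log. A single Diophantine condition on the roof vector and a one-step recursion replace their multiscale construction.

## 1. Introduction

### Setting

Let $\zeta$ be a primitive substitution on $\{1,\dots,d\}$. Let $A_{ab}$ be the number of letters $b$ in $\zeta(a)$, so that $A$ is the transpose of the substitution matrix. We assume that $\zeta$ is of *Salem type*: the characteristic polynomial of $A$ is irreducible over $\mathbb Q$, and the Perron–Frobenius eigenvalue $\alpha>1$ is a Salem number. Thus $A$ is invertible and diagonalizable, its other eigenvalues have modulus at most $1$, and it has a non-real eigenvalue $\theta$ with $|\theta|=1$.

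The substitution subshift $X_\zeta$ has a unique invariant probability measure $\mu$, and the letter frequencies $(\mu[a])_a$ form a left $\alpha$-eigenvector of $A$ [Q]. For $s\in\mathbb R_+^d$, let $\phi_t$ be the suspension flow on
$$\{(x,t):x\in X_\zeta,\ 0\le t<s_{x_0}\},$$
with the invariant probability measure proportional to $\mu\times dt$.

A function is *Lip-cylindrical* if $f(x,t)=\psi_{x_0}(t)$, where each $\psi_a$ is Lipschitz on $[0,s_a]$. We write $\operatorname{Lip}f$ for the largest of the Lipschitz constants. With $e(t)=\exp(2\pi it)$, spectral measures and twisted averages are defined by
$$
\langle f\circ\phi_t,g\rangle=\int e(t\xi)\,d\sigma_{f,g}(\xi),\qquad \sigma_f=\sigma_{f,f},\qquad
M_R^\omega f(y)=\frac1R\int_0^R f(\phi_ty)\,e(-\omega t)\,dt .
$$

### Previous results

When $A$ has irreducible characteristic polynomial and a second eigenvalue outside the unit circle, Bufetov and Solomyak proved Hölder bounds on $\sigma_f$ for almost every $s$ [BS14, BS18]. In the Salem case, Marshall-Maldonado [M] obtained Hölder bounds for the self-similar flow at frequencies in $\mathbb Q(\alpha)$. These are not uniform in the frequency.

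The best uniform result known to me is due to Marshall-Maldonado and Solomyak [MS, Theorem 2.3]. There is $\gamma=\gamma(\zeta)>0$ such that, for almost every $s$ and every Lip-cylindrical $f$ of mean zero,
$$
\sup_{\omega\in\mathbb R}\sigma_f(B_r(\omega))=O(h_\gamma(r)),\qquad
h_\gamma(r)=\exp\left(-\frac{\gamma\log_2\log_2\log_\alpha(1/2r)}{\log_2\log_2\log_2\log_\alpha(1/2r)}\right). \tag{1}
$$
Consequently, Cesàro averages of squared correlations decay at the rate $h_\gamma$. I know of no other proof of this theorem.

### The result

**Theorem 1.** *There is $\beta=\beta(\zeta)\in(0,\frac14]$ such that for Lebesgue almost every $s\in\mathbb R^d_+$ there is $C=C(\zeta,s)$ with the following property. For every Lip-cylindrical $f$ of mean zero and every $R\ge3$,*
$$
\sup_{\omega\in\mathbb R}\ \sup_y|M_R^\omega f(y)|\ \le\ \eta_f(R):=C\left(\frac{\|f\|_\infty}{(\log\log R)^{\beta}}+\frac{\operatorname{Lip}f}{(\log\log R)^{1/2}}\right). \tag{2}
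$$
*Consequently, for all $\omega\in\mathbb R$ and $g\in L^2$, with $r=1/(2R)$,*
$$
\sigma_f(B_r(\omega))\le\frac{\pi^2}{4}\,\eta_f(R)^2,\qquad
\frac1R\int_0^R|\langle f\circ\phi_t,g\rangle|^2\,dt\le\|f\|_2\|g\|_2^2\,\eta_f(R). \tag{3}
$$

Every negative power of $\log\log(1/r)$ is $o(h_\gamma(r))$ as $r\to0$. So Theorem 1 implies (1) and the corresponding mixing rate, for every $\gamma>0$.

The constant in (1) is printed in [MS] as $C_{\zeta,s}\|f\|_\infty^2$. Theorem 1 gives a constant of exactly this form once $\operatorname{Lip}f\le(\log\log R)^{1/4}\|f\|_\infty$, hence for all small $r$. Without that restriction it gives $C_{\zeta,s}(\|f\|_\infty+\operatorname{Lip}f)^2$. Some dependence on the regularity of $f$, in the constant or in the range of $r$, is unavoidable: Section 5 shows that the statement is false without it.

### What is new

The proof in [MS] works along the scales $2^{k!}$. It defines an exceptional set by three conditions for each scale and frequency window, counts coverings, and treats the failure of each condition separately. It then glues estimates whose ranges of validity depend on the frequency. It also imports a product estimate for twisted integrals, a lemma on the lattice of return words, and Adamczewski's discrepancy theorem.

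Here we give every digit sequence a weight and remove one null set, defined without reference to scales or frequencies. This gives the pointwise inequality (5), from which the rate follows by a recursion. That argument, in Section 2, is the new part. The proof uses no estimate from the substitution literature.

Several ideas are borrowed. Coding orbits by nearest integers goes back to Erdős [E] and Kahane [K], and the vector digits are those of [BMS, MS]. Comparing the $\theta$-coordinate with the $\alpha$-coordinate is the starting point of [MS]. The cancellation along a return word in Lemma 3(c) comes from [BS14], and the passage from twisted averages to spectral measures is due to Hof [H]. We prove the forms we need.

### Notation

For vectors, $|\cdot|$ is the $\ell^1$ norm, and for matrices it is the associated operator norm. For a real number or vector, $\|\cdot\|$ is the distance to the nearest integer point. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on $\zeta$ and $s$. Put
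$$E_N(\omega)=\sum_{n=0}^N\|\omega A^ns\|^2 .$$

## 2. The arithmetic estimate

**Proposition 2.** *Let $K=8|A|^2+1$. For almost every $s\in\mathbb R^d$, all $\omega\ne0$ and all $N\ge1$,*
$$\log N\ll(|\omega|+|\omega|^{-1})\exp\big(KE_N(\omega)\big).$$

*Proof.* **Step 1: the condition on $s$.** Choose nonzero linear forms $\ell_\alpha:\mathbb R^d\to\mathbb R$ and $\ell_\theta:\mathbb R^d\to\mathbb C$ with $\ell_\alpha A=\alpha\ell_\alpha$ and $\ell_\theta A=\theta\ell_\theta$. Put $\rho=\ell_\theta/\ell_\alpha$ wherever $\ell_\alpha\neq0$. Since $\alpha,\theta,\bar\theta$ are distinct, the map $(\ell_\alpha,\ell_\theta):\mathbb R^d\to\mathbb R\times\mathbb C$ is onto. By Fubini's theorem, the preimage under $\rho$ of a planar null set is null.

For a finitely supported sequence $z=(z_j)_{j\ge0}$ in $\mathbb Z^d$, define its *value* and its *weight* by
$$q(z)=\sum_jA^{-j}z_j,\qquad W(z)=\prod_j(j+2)^{|z_j|}.$$
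Summing over each coordinate of each $z_j$ separately gives
$$\sum_zW(z)^{-2}=\prod_{m\ge2}\Big(\sum_{k\in\mathbb Z}m^{-2|k|}\Big)^d=\prod_{m\ge2}\Big(1+\frac2{m^2-1}\Big)^d<\infty .$$
So the discs with centres $\rho(q(z))$ and radii $\delta/W(z)$ have total area tending to $0$ as $\delta\to0$. Hence, for almost every $s$, we have $\ell_\alpha(s)\ne0$ and there is $\delta>0$ for which $\rho(s)$ lies in none of these discs.

Fix such an $s$ and put $\lambda=\ell_\theta-\rho(s)\ell_\alpha$. Then $\lambda(s)=0$. Multiplying the inequality $|\rho(q(z))-\rho(s)|\ge\delta/W(z)$ by $|\ell_\alpha(q(z))|$ gives
$$|\ell_\alpha(q(z))|\ll W(z)\,|\lambda(q(z))|\qquad\text{for all }z. \tag{4}$$
(When $\ell_\alpha(q(z))=0$, this is trivial.)

**Step 2: a pointwise bound.** Write $\omega A^ns=p_n+\varepsilon_n$, with $p_n\in\mathbb Z^d$ and $|\varepsilon_n|=\|\omega A^ns\|$. Define integer vectors
$$z_0=p_0,\qquad z_n=p_n-Ap_{n-1}=A\varepsilon_{n-1}-\varepsilon_n\quad(n\ge1).$$
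Let $q_n$ and $W_n$ be the value and weight of $(z_0,\dots,z_n,0,0,\dots)$. The sum defining $q_n$ telescopes:
$$q_n=A^{-n}p_n=\omega s-A^{-n}\varepsilon_n .$$
Since $\alpha>1$ and $|\theta|=1$, both $\ell_\alpha(A^{-n}\varepsilon_n)$ and $\ell_\theta(A^{-n}\varepsilon_n)$ are $O(|\varepsilon_n|)$. Therefore
$$\ell_\alpha(q_n)=\omega\,\ell_\alpha(s)+O(|\varepsilon_n|),\qquad \lambda(q_n)=O(|\varepsilon_n|).$$
As $W_n\ge1$, inequality (4) yields
$$|\omega|\ll W_n|\varepsilon_n|\qquad\text{for all }n\ge0. \tag{5}$$

**Step 3: the recursion.** Fix $N$ and put $E=E_N(\omega)$. The weights $W_n$ are nondecreasing, so squaring (5) and summing over the indices $0,\dots,n$ gives $(n+1)\,\omega^2\ll W_n^2E$ for $n\le N$. Thus, for a suitable $C_1=C_1(\zeta,s)\ge1$, the numbers
$$V_n=C_1(1+E)(1+|\omega|^{-1})\,W_n$$
satisfy $n+3\le V_n^2$ for $0\le n\le N$. By the definition of the weight,
$$V_n=V_{n-1}\,(n+2)^{|z_n|}\le V_{n-1}^{\,1+2|z_n|}\qquad(1\le n\le N).$$
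Taking logarithms, iterating, and using $1+t\le\exp t$, we obtain
$$\log N\le2\log V_N\le2(\log V_0)\exp\Big(2\sum_{n=1}^N|z_n|\Big). \tag{6}$$

Since $|z_n|$ is an integer, for $n\geq1$ we have
$$|z_n|\le|z_n|^2\le2|A|^2\big(|\varepsilon_{n-1}|^2+|\varepsilon_n|^2\big).$$
So the sum in (6) is at most $4|A|^2E$. Finally, $W_0=2^{|p_0|}$ and $|p_0|\ll1+|\omega|$, whence
$$\log V_0\le\log C_1+E+|\omega|^{-1}+|p_0|\ll(|\omega|+|\omega|^{-1})\exp E .$$
Substituting these two bounds in (6) proves the proposition. ∎

## 3. Twisted integrals over substituted letters

Fix $s\in\mathbb R_+^d$, $\omega\in\mathbb R$, and a Lip-cylindrical $f$ of mean zero. For a word $w=w_1\cdots w_k$, put $|w|_s=\sum_i s_{w_i}$. Let $f_w$ be the function on $[0,|w|_s)$ obtained by placing $\psi_{w_1},\dots,\psi_{w_k}$ end to end, and set
$$I(w)=\int_0^{|w|_s}f_w(t)\,e(-\omega t)\,dt .$$
Then $I(ww')=I(w)+e(-\omega|w|_s)\,I(w')$.

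Call the words $\zeta^n(a)$ *$n$-blocks*. Fix a positive vector $u$ with $Au=\alpha u$. Comparing $s$ with $u$ shows that $|\zeta^n(a)|_s=(A^ns)_a\asymp\alpha^n$. Define
$$m_n=\max_a\frac{|I(\zeta^n(a))|}{\alpha^nu_a}.$$
Splitting $\zeta^{n+k}(b)=\zeta^n(\zeta^k(b))$ into $n$-blocks and applying the triangle inequality gives
$$|I(\zeta^{n+k}(b))|\le\sum_a(A^k)_{ba}\,\alpha^nu_a\,m_n=\alpha^{n+k}u_b\,m_n. \tag{7}$$
So $m_n$ is nonincreasing. Clearly $m_0\ll\|f\|_\infty$.

**Lemma 3.** *There are $c>0$ and an integer $D\ne0$, depending only on $\zeta$, such that for all $N\ge0$:*

(a) $m_N\ll(\|f\|_\infty+\operatorname{Lip}f)/|\omega|$ *if* $\omega\neq0$;

(b) $m_N\ll\|f\|_\infty\,(|\omega|^{1/2}+\alpha^{-N})$;

(c) $m_N\ll\|f\|_\infty\exp(-cE_N(D\omega))$.

*Proof.* (a) Integrate by parts in each $I(a)$, and use $m_N\le m_0$.

(b) We may assume $|\omega|\le1$. Let $J$ be the vector with entries $\int_0^{s_a}\psi_a$. Since $f$ has mean zero, $\sum_a\mu[a]J_a=0$. So $J$ is a combination of eigenvectors of $A$ with eigenvalues of modulus at most $1$, and $|A^nJ|\ll\|f\|_\infty$.

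The integral of $f_{\zeta^n(a)}$ equals $(A^nJ)_a$. Inserting the factor $e(-\omega t)$ changes it by $O(|\omega|\alpha^{2n}\|f\|_\infty)$. Hence
$$m_N\le m_n\ll\|f\|_\infty(\alpha^{-n}+|\omega|\alpha^n)\qquad(0\le n\le N).$$
Now take the largest $n\le N$ with $|\omega|^{1/2}\alpha^n\le1$.

(c) Choose a word $v$, with first letter $a$, such that $va$ occurs in $X_\zeta$. By primitivity there is $k\ge1$ such that $va$ occurs in $\zeta^k(b)$ for every $b$. Let $\mathbf v$ be the row vector counting the letters of $v$, and put
$$\tau_n=\omega|\zeta^n(v)|_s=\omega\,\mathbf vA^ns .$$
Among the $n$-blocks of $\zeta^{n+k}(b)$ there are two copies of $\zeta^n(a)$ whose starting points are $|\zeta^n(v)|_s$ apart. Their joint contribution to $I(\zeta^{n+k}(b))$ has modulus
$$|1+e(-\tau_n)|\cdot|I(\zeta^n(a))|\le(2-\|\tau_n\|^2)\,\alpha^nu_am_n .$$
Bounding the other blocks as in (7), we get
$$m_{n+k}\le(1-\kappa\|\tau_n\|^2)\,m_n,\qquad \kappa=\frac{u_a}{\alpha^k\max_bu_b}.$$
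Iterate this along the residue class modulo $k$ that contributes most to $\sum_{n\le N}\|\tau_n\|^2$. Omitting the last term of that class costs only a constant factor, so
$$m_N\ll\|f\|_\infty\exp\Big(-\frac\kappa k\sum_{n=0}^N\|\tau_n\|^2\Big). \tag{8}$$

Let $Q$ be the integer matrix with rows $\mathbf v,\mathbf vA,\dots,\mathbf vA^{d-1}$. These rows span a nonzero rational $A$-invariant subspace, so irreducibility gives $D:=\det Q\ne0$. The integer matrix $DQ^{-1}$ maps $(\tau_n,\dots,\tau_{n+d-1})^{\mathsf T}$ to $D\omega A^ns$. Hence
$$\|D\omega A^ns\|\le|DQ^{-1}|\sum_{j=0}^{d-1}\|\tau_{n+j}\|.$$
Squaring and summing gives $E_N(D\omega)\le K'\big(1+\sum_{n=0}^N\|\tau_n\|^2\big)$, with $K'=K'(\zeta)$. Together with (8), this proves (c) with $c=\kappa/(kK')$. ∎

## 4. Proof of Theorem 1

Let $s\in\mathbb R^d_+$ satisfy Proposition 2, and put $\beta=\min\{\frac14,\frac c{2K}\}$. This number depends only on $\zeta$. Since $|M_R^\omega f|\le\|f\|_\infty$, it suffices to prove (2) for large $R$. Put
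$$N=\lfloor\tfrac12\log_\alpha R\rfloor,\qquad L=\log N\asymp\log\log R .$$

By primitivity, every word of $X_\zeta$ occurs in some $\zeta^n(a)$ with $n\ge N$, and hence in a concatenation of $N$-blocks. An orbit segment of length $R$ therefore consists of $O(R\alpha^{-N})$ complete $N$-blocks and at most two pieces of length $O(\alpha^N)$. It follows that
$$\sup_y|M_R^\omega f(y)|\ll m_N+\|f\|_\infty R^{-1/2}.$$
We bound $m_N$ according to the size of $\omega$.

- If $|\omega|\ge L^{1/2}$, Lemma 3(a) gives $m_N\ll(\|f\|_\infty+\operatorname{Lip}f)L^{-1/2}$.
- If $|\omega|\le L^{-1/2}$, Lemma 3(b) gives $m_N\ll\|f\|_\infty L^{-1/4}$.
- Otherwise, Proposition 2 applied to $D\omega$ gives $\exp(KE_N(D\omega))\gg L^{1/2}$. Lemma 3(c) then gives $m_N\ll\|f\|_\infty L^{-c/(2K)}$.

This proves (2).

For the first inequality in (3), the spectral theorem gives, with $r=1/(2R)$,
$$\eta_f(R)^2\ge\|M_R^\omega f\|_2^2=\int\Big(\frac{\sin\pi R(\xi-\omega)}{\pi R(\xi-\omega)}\Big)^2d\sigma_f(\xi)\ge\frac4{\pi^2}\,\sigma_f(B_r(\omega)).$$
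For the second, recall that $\sigma_{f,g}$ has total variation at most $\|f\|_2\|g\|_2$. By Fubini's theorem,
$$\frac1R\int_0^R|\langle f\circ\phi_t,g\rangle|^2dt=\int\langle M_R^\xi f,g\rangle\,d\overline{\sigma_{f,g}}(\xi)\le\eta_f(R)\,\|f\|_2\|g\|_2^2 .\qquad∎$$

## 5. Why the regularity of $f$ must enter

This section is not used in the proof. We show that, for any $s$, no bound
$$\sigma_f(B_r(\omega))\le C\|f\|_\infty^2\,h(r),\qquad h(r)\to0\ \text{ as } r\to0,$$
can hold for all $\omega$ and all mean-zero Lip-cylindrical $f$ with both $C$ and the range of $r$ independent of $f$.

By Dirichlet's approximation theorem, there are $\omega_j\to\infty$ with $\|\omega_js\|\to0$. Put $g_j(x,t)=e(\omega_jt)$ and $f_j=g_j-\int g_j$. Since $\int g_j=O(1/\omega_j)$, we have $\|f_j\|_\infty\to1$.

In time $t$ an orbit crosses the roof $O(1+|t|)$ times, so
$$\|g_j\circ\phi_t-e(\omega_jt)\,g_j\|_\infty\ll(1+|t|)\,\|\omega_js\| .$$
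Hence $e(-\omega_jt)\langle f_j\circ\phi_t,f_j\rangle\to1$ for every $t$. By Lévy's continuity theorem, the translates of $\sigma_{f_j}$ by $-\omega_j$ converge weakly to the unit mass at $0$. Thus $\sigma_{f_j}(B_r(\omega_j))\to1$ for every fixed $r>0$, which contradicts the bound as soon as $Ch(r)<1$.

So [MS, Theorem 2.3] must be read either with a constant that depends on the regularity of $f$, or for $r\le r_0(f)$. Theorem 1 proves both versions, with a better rate.

## References

[BMS] A. I. Bufetov, J. Marshall-Maldonado, B. Solomyak, *Local spectral estimates and quantitative weak mixing for substitution $\mathbb Z$-actions*, J. London Math. Soc. 111 (2025); arXiv:2403.12657.

[BS14] A. I. Bufetov, B. Solomyak, *On the modulus of continuity for spectral measures in substitution dynamics*, Adv. Math. 260 (2014), 84–129.

[BS18] A. I. Bufetov, B. Solomyak, *On ergodic averages for parabolic product flows*, Bull. Soc. Math. France 146 (2018), 675–690.

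[E] P. Erdős, *On the smoothness properties of a family of Bernoulli convolutions*, Amer. J. Math. 62 (1940), 180–186.

[H] A. Hof, *On scaling in relation to singular spectra*, Comm. Math. Phys. 184 (1997), 567–577.

[K] J.-P. Kahane, *Sur la distribution de certaines séries aléatoires*, Bull. Soc. Math. France, Mém. 25 (1971), 119–122.

[M] J. Marshall-Maldonado, *Modulus of continuity for spectral measures of suspension flows over Salem type substitutions*, arXiv:2009.13607.

[MS] J. Marshall-Maldonado, B. Solomyak, *Quantitative weak mixing for typical Salem substitution suspension flows*, arXiv:2601.15035 (2026).

[Q] M. Queffélec, *Substitution Dynamical Systems – Spectral Analysis*, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.
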